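# The average size of an independent set in a graph with few triangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Davies, de Joannis de Verclos, Kang and Pirot proved that if an $n$-vertex graph has maximum degree $\Delta$ and every neighbourhood spans at most $\Delta^2/f$ edges, then its independent sets have average size at least $(\frac12-o(1))\frac n\Delta\log f$. We improve this to $(1-o(1))\frac n\Delta\log\min\{f,\Delta\}$. We then assume only average degree $d$ and at most $d^{2-s}n$ triangles in total, and prove the lower bound $(c(s)-o(1))\frac nd\log d$ for an explicit function $c$. It is asymptotically sharp for every $s\ge1$, with $c(1)=3/4$, and $c(s)=1$ exactly when $s\ge 3/2$. Improving it for any $s<1$ would improve Shearer's bound for triangle-free graphs. We also prove the occupancy conjecture of Buys, van den Heuvel and Kang in its precise form.

## 1. Introduction

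For a graph $G$ on $n$ vertices, let $i(G)$ be the number of independent sets, including the empty set, and let $m(G)$ be their average size. Let $T$ be the number of triangles, and let $t_v$ be the number containing $v$. Thus $N(v)$ spans $t_v$ edges.

The *hard-core model* at fugacity $\lambda$ chooses an independent set $I$ with probability $\lambda^{|I|}/Z_G(\lambda)$. Its *occupancy fraction* is $\rho_G(\lambda)=\mathbb E|I|/n$, so $m(G)=n\rho_G(1)$. Logarithms are natural. The Lambert function $W$ is the inverse of $x\mapsto xe^x$ on $[0,\infty)$, and $W(x)\sim\log x$ as $x\to\infty$.

### Previous results

Shearer [10] proved that a triangle-free graph of average degree $d$ has independence number $\alpha(G)\ge(1-o(1))\frac nd\log d$. Improving the constant is a long-standing open problem. Davies, Jenssen, Perkins and Roberts [3] proved the sharp bound $m(G)\ge(1-o(1))\frac n\Delta\log\Delta$ for triangle-free graphs of *maximum* degree $\Delta$.

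The main theorem of Davies, de Joannis de Verclos, Kang and Pirot [4] concerns graphs of maximum degree $\Delta$ with $t_v\le\Delta^2/f$ for all $v$, where $f\le\Delta^2+1$. It states that, as $f\to\infty$,
$$m(G)\ge\Big(\frac12-o(1)\Big)\frac n\Delta\log f, \tag{1}$$
and that the fractional chromatic number is at most $(2+o(1))\Delta/\log f$. The authors leave open whether (1) holds with only a bound on the total number of triangles.

Hurley and Pirot [8] improved the colouring bound to $(1+o(1))\Delta/\log\min\{f,\Delta\}$, even for list colouring. That matches Shearer's constant, and we do not improve it.

To my knowledge, (1) has remained the best bound on $m(G)$ stated under its hypotheses. Davies, Kang, Pirot and Sereni [5] and Davies and Tan [7] obtain $(1-o(1))\frac n\Delta\log\frac{\Delta}{a+1}$ when every *subgraph* of every neighbourhood has average degree at most $a$. Under the hypotheses of (1), $a$ can have order $\Delta/\sqrt f$, so these results again give the constant $\frac12$.

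For average degree, even the triangle-free case was open. Buys, van den Heuvel and Kang [1] proved that $\log i(G)\ge(\frac12-o(1))\frac nd\log^2d$ for triangle-free graphs of average degree $d$. Davies [2] extended this to neighbourhoods of bounded maximum average degree. By subadditivity of entropy, this count gives $m(G)\ge(\frac12-o(1))\frac nd\log d$. It is conjectured in [1] that the correct constant is $1$. The degree-sequence occupancy bounds of Davies, Sandhu, Seo and Tan [6] require $\lambda=O(1/\Delta)$, and so give no logarithmic gain.

### New results

Our first theorem keeps the hypotheses of (1). It doubles the bound for all $f\le\Delta$.

**Theorem 1.** *For every $\varepsilon>0$ there is $g_0$ such that the following holds whenever $\min\{f,\Delta\}\ge g_0$. If $G$ has maximum degree at most $\Delta$ and every neighbourhood spans at most $\Delta^2/f$ edges, then*
$$m(G)\ge(1-\varepsilon)\frac n\Delta\log\min\{f,\Delta\}.$$

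Our main theorem replaces both hypotheses by averages. Define
$$c(s)=\begin{cases}\dfrac{3s(2-s)}{6-2s},&0<s\le1,\\[2mm] \dfrac{3}{6-2s},&1\le s\le 3/2,\\[2mm] 1,&s\ge3/2.\end{cases}$$

**Theorem 2.** *For every $\varepsilon>0$ there is $g_0$ such that the following holds whenever $\min\{f,d\}\ge g_0$. If $G$ has average degree at most $d$ and at most $d^2n/f$ triangles, then*
$$m(G)\ge(1-\varepsilon)\,c(s)\,\frac nd\log d,\qquad\text{where } s=\frac{\log f}{\log d}.$$

Since $c(s)>s/2$ for $0<s<2$, Theorem 2 improves the constant in (1) under weaker hypotheses. In particular it answers the question of [4]. The table compares the bounds for $f=d^s$, in units of $\frac nd\log d$.

| | hypotheses | $s=\frac12$ | $s=1$ | $s=\frac32$ | $s=2$ |
|---|---|---|---|---|---|
| Bound (1) | maximum degree, local count | 1/4 | 1/2 | 3/4 | 1 |
| Theorem 1 | maximum degree, local count | 1/2 | 1 | 1 | 1 |
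| Theorem 2 | average degree, total count | 9/20 | 3/4 | 1 | 1 |

Let $M(d,s)$ be the infimum of $m(G)/n$ over all graphs with average degree at most $d$ and at most $d^{2-s}n$ triangles.

**Theorem 3.**

*(a) For every fixed $s\ge1$, we have $M(d,s)=(c(s)+o(1))\frac{\log d}{d}$ as $d\to\infty$. Also, Theorem 1 is asymptotically sharp for $f\ge\Delta$.*

*(b) Suppose that $\liminf_{d\to\infty}M(d,s)\,d/\log d>c(s)$ for some $0<s<1$. Then there is $\gamma>0$ such that, for all large $D$, every triangle-free graph of average degree at most $D$ has $\alpha(G)\ge(1+\gamma)\frac nD\log D$.*

The triangle-free case of Theorem 2 is the conjecture of [1] mentioned above. That paper also proposes the following non-asymptotic form, which we prove by a separate argument.

**Theorem 4.** *If $G$ is triangle-free with average degree $d$, and $0<\lambda\le1$, then*
$$\rho_G(\lambda)\ge\frac{W(\lambda d)-W(2\lambda)}{d-2},$$
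*where the case $d=2$ is interpreted by continuity.*

The key to Theorem 2 is an *upper* bound on $i(G)$ that does not involve degrees.

**Theorem 5.** *Let $\psi>0$ and $y=(1+\psi)^2e^{-\psi}$. Every graph with $n$ vertices and $T$ triangles satisfies*
$$\log i(G)\le\psi\,m(G)+y^2n+y^3T.$$

Informally, the entropy per occupied vertex is at most about $\max\{\frac12\log\frac nm,\frac13\log\frac Tm\}$. Sparse random graphs attain the first term, and disjoint cliques attain the second.

**Sources of ideas.** Conditioning on the exterior of a neighbourhood is the method of [3, 4], used with vertex-dependent fugacities in [6]. Treating each neighbour according to its codegree is in the spirit of [8]. The vertex branching in Section 4 is related to the arguments of Kleitman and Winston [9], Shearer [10], and [1]. Section 5 uses a standard first-moment computation, as in [1], and Shearer's clique blow-up.

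## 2. Two local inequalities

We allow positive fugacities $\mu=(\mu_v)$, so that $\mathbb P(I)=\prod_{v\in I}\mu_v/Z_G(\mu)$. Write $r_v=\mathbb P(v\in I)$ for the marginals. Directly from the definition,
$$r_v=\mu_v\,\mathbb P(I\cap N[v]=\emptyset)=\frac{\mu_v}{1+\mu_v}\,\mathbb P(I\cap N(v)=\emptyset). \tag{2}$$
With a common fugacity $\lambda$ we have $\lambda\rho_G'(\lambda)=\operatorname{Var}|I|/n$, so $\rho_G$ is nondecreasing.

Let $A$ be the adjacency matrix of $G$. Let $B_\lambda$ be the symmetric matrix whose $uv$ entry is $1+\lambda+\lambda|N(u)\cap N(v)|$ if $uv$ is an edge, and $0$ otherwise. Its row sum at $v$ is $(1+\lambda)\deg v+2\lambda t_v$. Inequalities between vectors are coordinatewise.

**Lemma 6.** *Let $v$ be any vertex.*

*(a) If $\mu_u\le\lambda\le1$ for all $u$, then $\log(\mu_v/r_v)\le1+(B_\lambda r)_v$.*

*(b) If $\mu_u\le\eta\le\frac14$ and $\mu_ur_u\le\delta$ for all $u$, then for every $K\ge1$,*
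$$\log(\mu_v/r_v)\le\eta+(1+2\eta)(Ar)_v+t_v\big(8K\delta+2\eta e^{-K}\big).$$

*Proof.* Condition on $I\setminus N(v)$. Then $I\cap N(v)$ follows the hard-core model on the graph $F$ induced by the vertices of $N(v)$ that have no neighbour in $I\setminus N(v)$. Hence $\mathbb P(I\cap N(v)=\emptyset)=\mathbb E[1/Z_F]$. By (2) and Jensen's inequality,
$$\log(\mu_v/r_v)\le\mu_v+\mathbb E\log Z_F. \tag{3}$$

For $u\in N(v)$, let $X_u$ be the conditional probability that $u\in I$, and put $Y_u=\sum_{w\in N(u)\cap N(v)}X_w$. Then $\mathbb EX_u=r_u$ and $0\le X_u\le\mu_u$. Applying (2) inside $F$ with a union bound gives
$$X_u\ge\mu_u(1-X_u-Y_u)\qquad(u\in F). \tag{4}$$

(a) By (4),
$$\log Z_F\le\sum_{u\in F}\mu_u\le\sum_{u\in F}\big((1+\lambda)X_u+\lambda Y_u\big)\le\sum_{u\in N(v)}(B_\lambda)_{vu}X_u .$$
Take expectations and use (3).

(b) The entropy of the hard-core model on $F$ equals $\log Z_F-\sum_{u\in F}X_u\log\mu_u$. By subadditivity it is at most $\sum_{u\in F}X_u\log(e/X_u)$. Thus
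$$\log Z_F\le\sum_{u\in F}X_u+\sum_{u\in F}X_u\log(\mu_u/X_u).$$

If $Y_u\le\frac14$, then $X_u+Y_u\le\frac12$, and (4) gives $\log(\mu_u/X_u)\le2\eta+2Y_u$.

If $Y_u>\frac14$, apply $\log z\le z$ with $z=\mu_ue^{-K}/X_u$ to get
$$X_u\log(\mu_u/X_u)\le KX_u+\mu_ue^{-K}\le4KX_uY_u+\eta e^{-K}.$$
At most $2t_v$ vertices $u$ have $Y_u>0$. Therefore
$$\log Z_F\le(1+2\eta)\sum_{u\in N(v)}X_u+8K\sum_{uw\in E(G[N(v)])}X_uX_w+2t_v\eta e^{-K}.$$
Since $\mathbb EX_u^2\le\mu_ur_u\le\delta$, Cauchy–Schwarz gives $\mathbb E[X_uX_w]\le\delta$. Take expectations and use (3). ∎

**Proof of Theorem 1.** Put $g=\min\{f,\Delta\}$ and $\lambda=g/(\Delta\log g)$, so that $\lambda\le1/\log g\le1$. Every row sum of the symmetric matrix $B_\lambda$ is at most $D=\Delta(1+3/\log g)$.

Average Lemma 6(a) over $v$, with all fugacities equal to $\lambda$. By Jensen's inequality, $\rho=\rho_G(\lambda)$ satisfies $\log(\lambda/\rho)\le1+D\rho$. Hence, as $g\to\infty$,
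$$\frac{m(G)}n\ge\rho\ge\frac{W(\lambda D/e)}{D}=(1-o(1))\frac{\log g}{\Delta}.\qquad∎$$

## 3. Lower bounds on the number of independent sets

The next lemma integrates a local inequality along a ray in the space of marginals.

**Lemma 7.** *Let $B$ be a nonnegative matrix indexed by $V(G)$. Let $p_v>0$ and $0<\lambda_v\le1$ for each vertex $v$. Suppose that*

*(i) $1+(Bp)_v\le\log(\lambda_v/p_v)$ for all $v$;*

*(ii) whenever fugacities $\mu\le(\lambda_v)$ have marginals $r\le p$, we have $\log(\mu_v/r_v)\le1+(Br)_v$ for all $v$.*

*Then*
$$\log i(G)\ge\sum_vp_v\Big(\log\frac1{p_v}-\frac12(Bp)_v\Big).$$

*Proof.* For $0<z<1$ define
$$\varphi(z)=\min\Big\{\log Z_G(e^{\theta})-z\sum_vp_v\theta_v\ :\ \theta_v\le\log\lambda_v\text{ for all }v\Big\}.$$
On this domain $\log Z_G\ge0$ and $\theta\le0$. So the minimum is attained, say at $\theta(z)$, and $\varphi(z)\ge0$.

The partial derivative of the objective in $\theta_v$ is $r_v-zp_v$. We are always free to decrease $\theta_v$, so at the minimum $r\le zp$. Now (ii) and (i) give
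$$\theta_v(z)\le\log(zp_v)+1+z(Bp)_v<\log\lambda_v. \tag{5}$$
Thus the minimiser is an interior point. The objective is convex, so this point minimises it over all of $\mathbb R^{V(G)}$. Comparing with $\theta=0$ gives $\varphi(z)\le\log i(G)$.

The function $\varphi$ is a minimum of affine functions. It is therefore concave and locally Lipschitz, and $\varphi'(z)=-\sum_vp_v\theta_v(z)$ wherever it is differentiable. For $0<a<b<1$, (5) yields
$$\log i(G)\ge\varphi(b)-\varphi(a)\ge\int_a^b\sum_vp_v\Big(\log\frac1{p_v}-\log z-1-z(Bp)_v\Big)\,dz.$$
Let $a\to0$ and $b\to1$, and use $\int_0^1(-\log z-1)\,dz=0$. ∎

**Proposition 8.** *Suppose $G$ has average degree at most $d$ and at most $d^2n/f$ triangles. Then, uniformly as $g=\min\{f,d\}\to\infty$,*
$$\log i(G)\ge(1-o(1))\,\frac nd\,\log g\,\log\frac d{\sqrt g}.$$

*Proof.* Put $\lambda=g/(d\log g)\le1$, $B=B_\lambda$ and $D=d(1+7/\log g)$. The entries of $B$ sum to at most $(1+\lambda)dn+6\lambda T\le Dn$.

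Let $p$ maximise
$$\Psi(p)=\sum_vp_v\log(\lambda/p_v)-\tfrac12p^{\mathsf T}Bp$$
over nonnegative vectors. The maximum exists because $\Psi\to-\infty$ at infinity. Every $p_v$ is positive because the partial derivative tends to $+\infty$ as $p_v\to0$. Hence
$$\log(\lambda/p_v)=1+(Bp)_v\quad\text{for all }v. \tag{6}$$
This is condition (i) of Lemma 7 with $\lambda_v=\lambda$, and Lemma 6(a) gives condition (ii). Writing $P=\sum_vp_v$, we obtain
$$\log i(G)\ge\Psi(p)+P\log(1/\lambda).$$

Let $w=W(\lambda D/e)$ and $p_0=w/D$, so that $\log(\lambda/p_0)=1+w$. Compare $p$ with the constant vector $p_0$, and then use (6) and Jensen's inequality:
$$\frac{np_0}2\log\frac{e\lambda}{p_0}=np_0\Big(1+\frac w2\Big)\le\Psi(p)=\frac12\sum_vp_v\log\frac{e\lambda}{p_v}\le\frac P2\log\frac{e\lambda n}{P}.$$
The function $x\log(e\lambda/x)$ is strictly increasing on $(0,\lambda]$, and $p_0<\lambda$. It follows that $P\ge np_0$. Therefore
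$$\log i(G)\ge\frac{nw}D\Big(\frac w2+\log\frac1\lambda\Big).$$
Finally, $w\sim\log g$, $D\sim d$ and $\log(1/\lambda)\ge\log(d/g)\ge0$. ∎

## 4. Proofs of Theorems 5 and 2

**Proof of Theorem 5.** For a graph $H$, write $Q_\psi(H)=y^2|V(H)|+y^3T(H)$, where $y=(1+\psi)^2e^{-\psi}$. Suppose the theorem is false, and let $G$ have the fewest vertices among graphs that violate it for some $\psi$. Then $n\ge1$. We derive incompatible upper and lower bounds on $\log i(G)$.

*Step 1: choosing $\psi$.* Consider the function
$$\psi\mapsto\frac{\log i(G)-Q_\psi(G)}{\psi}.$$
It tends to $-\infty$ as $\psi\to0$, because $\log i(G)<n$. It tends to $0$ as $\psi\to\infty$, and it exceeds $m(G)>0$ somewhere. So it has a maximiser. Fix such a $\psi$ from now on, and write $Q=Q_\psi$. Then
$$\log i(G)>\psi\,m(G)+Q(G). \tag{7}$$

Put
$$p_v=2y^2+y^3t_v,\qquad x_v=\log(1/p_v),\qquad P=\sum_vp_v=2y^2n+3y^3T.$$
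Since $y'/y=-\frac{\psi-1}{\psi+1}$, we have $\partial_\psi Q_\psi(G)=-\frac{\psi-1}{\psi+1}P$. Also $Q(G)\le P/2$. Stationarity at the maximiser therefore gives
$$\log i(G)=Q(G)+\frac{\psi(\psi-1)}{\psi+1}P\le\Big(\psi-\frac32+\frac2{\psi+1}\Big)P. \tag{8}$$

*Step 2: branching at a vertex.* Fix $v$. Let $\pi$ be the probability that a uniformly random independent set contains $v$, and let $H_2(\pi)\le\pi\log(e/\pi)$ be the binary entropy. Then
$$\log i(G)=H_2(\pi)+(1-\pi)\log i(G-v)+\pi\log i(G-N[v]),$$
$$m(G)=\pi+(1-\pi)\,m(G-v)+\pi\,m(G-N[v]).$$
Put
$$a_v=Q(G)-Q(G-v)=y^2+y^3t_v,\qquad k_v=Q(G-v)-Q(G-N[v])\ge0.$$
The theorem holds for both smaller graphs, so
$$\log i(G)\le\psi\,m(G)+Q(G)-a_v+H_2(\pi)-\pi(\psi+k_v).$$
For every real $z$ we have $\pi\log(e/\pi)-\pi z\le e^{-z}$. Together with (7), this gives
$$y^2+y^3t_v=a_v<e^{-\psi-k_v}\le e^{-\psi}\qquad\text{for every }v. \tag{9}$$

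In particular $(1+\psi)^4<e^\psi$. The function $4\log(1+\psi)-\psi$ is concave and is nonnegative at $0$ and at $9$, so $\psi>9$. From (9) and $p_v\le2a_v$ we also get
$$t_v<\frac{e^{2\psi}}{(1+\psi)^6},\qquad k_v<x_v-\psi+\log2. \tag{10}$$

*Step 3: the weighted degrees are small.* Let $S_v$ be the number of triangles that meet $N(v)$. These include all triangles containing $v$, so
$$k_v=y^2\deg v+y^3(S_v-t_v).$$
A triangle has at most two vertices in $N(v)$ unless it lies inside $N(v)$. A graph with $t$ edges has at most $(2t)^{3/2}/6\le t^{3/2}$ triangles. Hence $\sum_{u\in N(v)}t_u\le2S_v+t_v^{3/2}$. By (9) and (10),
$$(Ap)_v\le2k_v+y^3t_v\big(2+\sqrt{t_v}\big)\le2k_v+2e^{-\psi}+(1+\psi)^{-3}\le2(x_v-\psi)+2. \tag{11}$$
Since $p_v\ge e^{-2\psi}$, it follows in particular that $(Ap)_v\le2(1+\psi)$.

*Step 4: there are too many independent sets.* We apply Lemma 7 with $B=A$ and
$$\lambda_v=\frac{e^{3-2\psi}}{p_v}\le\frac{e^3}{2(1+\psi)^4}\le\eta:=\frac{11}{(1+\psi)^4}<\frac14.$$
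Condition (i) is exactly (11), because $\log(\lambda_v/p_v)=3+2(x_v-\psi)$.

For condition (ii), suppose $\mu\le(\lambda_v)$ and $r\le p$. Then $\mu_ur_u\le\delta:=e^{3-2\psi}$ for every $u$. Use Lemma 6(b) with $K=2\psi$, together with (10) and $(Ar)_v\le2(1+\psi)$. Since $\psi>9$, we obtain
$$\log\frac{\mu_v}{r_v}-(Ar)_v\le\eta+4\eta(1+\psi)+\frac{16e^3\psi+2\eta}{(1+\psi)^6}<0.002+0.044+0.004<1.$$
So (ii) holds. Lemma 7 and (11) now give
$$\log i(G)\ge\sum_vp_v\Big(x_v-\frac12(Ap)_v\Big)\ge(\psi-1)P.$$
As $\psi>9$, this contradicts (8). ∎

**Proof of Theorem 2.** Replacing $f$ by $\min\{f,d^{3/2}\}$ preserves the hypothesis and changes neither $c(s)$ nor $g=\min\{f,d\}$. So assume $f\le d^{3/2}$.

Put $R=d/f^{1/3}\ge\sqrt d$ and $\psi=\log R+3\log\log R$. For large $d$ we have $y\le1/R$, and hence $y^2n+y^3T\le2n/d$. By Theorem 5 and Proposition 8, uniformly as $g\to\infty$,
$$m(G)\ge\frac{\log i(G)-2n/d}{\psi}\ge(1-o(1))\,\frac nd\cdot\frac{\log g\,\log(d/\sqrt g)}{\log(d/f^{1/3})}.$$
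The last fraction equals $c(s)\log d$. ∎

## 5. Sharpness

In this section asymptotics are as $d\to\infty$, and $d_-=d(1-1/\log d)$.

**Lemma 9.** *Fix $\gamma>0$. For all large $d$ there is a triangle-free graph $H$ of maximum degree at most $d_-$ such that*
$$\log Z_H(\lambda)\le\Big(\frac12+o(1)\Big)\frac{|V(H)|}{d}\log^2(\lambda d)\qquad\text{for }\lambda\in\{1,d^\gamma\}.$$

*Proof.* Take the random graph $G(N,p)$ with $N=\lceil d^4\rceil$ and $p=d(1-2/\log d)/N$. Put $b=\log(\lambda d)$. Since $pk^2/2\ge bk-b^2/(2p)$ for all $k$,
$$\mathbb EZ(\lambda)\le\sum_{k\ge0}\frac{(N\lambda)^k}{k!}e^{-pk(k-1)/2}\le\exp\Big(\frac{b^2}{2p}+\frac{Ne^{p/2}}d\Big).$$
Call a vertex bad if it lies in a triangle or has degree above $d_-$. Using Chebyshev's inequality for the degrees, the expected number of bad vertices is at most $d^3+N\log^2d/d=o(N)$.

By Markov's inequality, there is an outcome in which $Z(1)$, $Z(d^\gamma)$ and the number of bad vertices are each at most four times their expectation. Delete the bad vertices. This does not increase $Z$. ∎

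The next construction adds a small set of cliques to a graph $H$. The independent sets inside the cliques outnumber those of $H$, so they determine the average size, even when they are smaller.

**Lemma 10.** *Fix $0<s<3/2$ and $\beta>0$. Suppose that for each $d$ in an unbounded set there is a graph $H$ with $N$ vertices, average degree at most $d_-$, at most $\frac12d^{2-s}N$ triangles, and $\log i(H)\le(\beta+o(1))\frac Nd\log^2d$. Then, along this set,*
$$M(d,s)\le\Big(\frac{\beta}{1-s/3}+o(1)\Big)\frac{\log d}d.$$

*Proof.* By taking disjoint copies of $H$, assume $N\ge d^6$. Fix $\gamma>0$ and put
$$m_0=\frac{N\log d}d,\qquad k=\Big\lfloor\frac{d^{1-s/3}}{\log d}\Big\rfloor,\qquad\ell=\Big\lceil\frac{\beta+2\gamma}{1-s/3}\,m_0\Big\rceil.$$
Add to $H$ a new vertex set $U$ consisting of $\ell$ disjoint $k$-cliques, so $|U|=O(Nd^{-s/3})$. Join each pair in $V(H)\times U$ independently with probability $p=d\log d/N$. Call the resulting graph $G$.

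The cliques contain $O(Nd^{1-2s/3})$ edges and $O(Nd^{2-s}/\log^2d)$ triangles. The expected number of cross edges is $O(Nd^{1-s/3}\log d)$. The expected number of triangles using a cross edge is $O(p^2N^2d)=O(d^3\log^2d)$. By Markov's inequality, with probability $1-o(1)$ the graph $G$ has average degree at most $d$ and at most $d^{2-s}N$ triangles.

The expected number of independent sets of $G$ with at least $\gamma m_0$ vertices in each of $V(H)$ and $U$ is at most
$$i(H)(k+1)^\ell e^{-p\gamma^2m_0^2}=\exp\big(O(m_0\log d)-\gamma^2m_0\log^2d\big)=o(1).$$
Fix an outcome that satisfies the degree and triangle bounds and has no such set.

The number of independent sets of $G$ with at least $\gamma m_0$ vertices in $V(H)$ is then at most
$$i(H)\,2^\ell k^{\gamma m_0}\le\exp\big((\beta+\gamma+o(1))m_0\log d\big).$$
On the other hand,
$$i(G)\ge k^\ell\ge\exp\big((\beta+2\gamma-o(1))m_0\log d\big).$$
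So these sets contribute at most $2N\exp(-\frac\gamma2m_0\log d)=o(1)$ to $m(G)$. Every other independent set has size at most $\ell+\gamma m_0$. Hence $m(G)\le\ell+\gamma m_0+o(1)$. Since $\gamma$ is arbitrary, the lemma follows. ∎

**Proof of Theorem 3.** (a) The lower bound on $M(d,s)$ is Theorem 2. For $1\le s<3/2$, the upper bound follows from Lemmas 9 and 10 with $\beta=\frac12$.

For the remaining claims take $H$ from Lemma 9, with $N$ vertices. Jensen's inequality gives $Z_H(\lambda)/i(H)\ge\lambda^{m(H)}$. Taking $\lambda=d^\gamma$ and bounding $i(H)$ below by Proposition 8, we get
$$m(H)\le\frac{(1+\gamma)^2-1+o(1)}{2\gamma}\cdot\frac Nd\log d=\Big(1+\frac\gamma2+o(1)\Big)\frac Nd\log d.$$
The graph $H$ is triangle-free with maximum degree at most $d$, and $\gamma$ is arbitrary. This settles the case $s\ge3/2$ and the sharpness of Theorem 1.

(b) Suppose no such $\gamma$ exists. Then for a sequence $D\to\infty$ there are triangle-free graphs $H_0$ with $N_0$ vertices, average degree at most $D$, and $\alpha(H_0)\le(1+o(1))\frac{N_0}D\log D$. Theorem 5 with $\psi=\frac12\log D+3\log\log D$ gives
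$$\log i(H_0)\le\Big(\frac12+o(1)\Big)\frac{N_0}D\log^2D.$$

Put $d=D^{1/s}$ and $b=\lfloor d_-/(D+1)\rfloor\sim d^{1-s}$. Form $H$ by replacing each vertex of $H_0$ with a $b$-clique and each edge with a complete bipartite graph. Then $H$ has $N=bN_0$ vertices, average degree at most $d_-$, and at most $\frac12Nb^2(D+1)\le\frac12d^{2-s}N$ triangles. Moreover,
$$\log i(H)\le\log i(H_0)+\alpha(H_0)\log b\le\Big(\frac{s^2}2+s(1-s)+o(1)\Big)\frac Nd\log^2d.$$
Lemma 10 with $\beta=s-s^2/2$ gives $M(d,s)\le(c(s)+o(1))\log d/d$ along this sequence. This contradicts the hypothesis. ∎

## 6. Proof of Theorem 4

Let $G$ be triangle-free with average degree $d$, and let $0<\lambda\le1$. Write
$$\rho=\rho_G(\lambda),\quad q=\frac\lambda{1+\lambda},\quad L=\log(1+\lambda),\quad\kappa=\frac qL,\quad w=\log\frac q\rho,\quad z=\log\frac{\lambda(1-\rho)}\rho.$$
We first prove that
$$\Big(1-\frac45\rho\Big)w\le d\rho. \tag{12}$$
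If $G$ has no edges, then $w=0$ and (12) is trivial. So in Steps 1 and 2 assume $G$ has an edge. Then $0<\rho<q\le\frac12$.

*Step 1: a variance bound.* Let $U_v$ be the indicator of the event $I\cap N(v)=\emptyset$. Put $\xi_v=\mathbf 1_{v\in I}-qU_v$ and $\xi=\sum_v\xi_v$. The variable $\xi_v$ has conditional mean zero given $I\setminus\{v\}$. Consequently:

- $\operatorname{Cov}(|I|,\xi_v)=\mathbb E\xi_v^2=(1-q)r_v$;
- $\mathbb E[\xi_u\xi_v]=0$ if $u$ and $v$ are distinct and nonadjacent;
- $\mathbb E[\xi_u\xi_v]=-q\,\mathbb E[U_u\xi_v]=q^2\,\mathbb E[U_uU_v]$ if $u$ and $v$ are adjacent.

Let $K_v$ be the number of neighbours of $v$ that have no neighbour in $I\setminus N[v]$. Then $\sum_{u\in N(v)}U_uU_v$ equals $K_v$ if $I\cap N[v]=\emptyset$, and equals $0$ otherwise.

Since $N(v)$ is independent, the probability that $I\cap N[v]=\emptyset$, given $I\setminus N[v]$, is
$$\tau_v=\frac1{\lambda+(1+\lambda)^{K_v}}.$$
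By (2), $\mathbb E\tau_v=r_v/\lambda$. Also $K_v\tau_v=\tau_v\log(1/\tau_v-\lambda)/L$, which is a concave function of $\tau_v$. Jensen's inequality, over both $I$ and a uniformly random $v$, gives
$$\frac1n\sum_v\sum_{u\in N(v)}\mathbb E[U_uU_v]\le\frac{\rho z}{\lambda L}.$$

As $q^2/\lambda=q(1-q)$, we get $\mathbb E\xi^2\le n(1-q)\rho(1+\kappa z)$. Also $\operatorname{Cov}(|I|,\xi)=n(1-q)\rho$. By Cauchy–Schwarz,
$$\nu:=\frac{\mathrm d\log\rho}{\mathrm d\log\lambda}=\frac{\operatorname{Var}|I|}{n\rho}\ge\frac{1-q}{1+\kappa z}. \tag{13}$$

*Step 2: a monotone quantity.* Let $h(x)=x/(1-e^{-x})$ for $x>0$, with $h(0)=1$. We use two properties of $h$.

- Since $1/h(x)=\int_0^1e^{-xt}\,dt$, Chebyshev's integral inequality gives $h(a+b)\le h(a)h(b)$ for $a,b\ge0$.
- The function $h(x)-\frac x2=\frac x2\coth\frac x2$ is increasing for $x\ge0$.

Direct calculation gives
$$h(L)=\frac1\kappa,\qquad\frac{h(z)}{h(w)}=\frac{(1-\rho)z}{w},\qquad z-w=L+\log(1-\rho)\in[0,L-\rho].$$
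Therefore
$$\frac{\kappa(1-\rho)z}w\le\kappa\,h(z-w)\le\kappa\Big(h(L)-\frac\rho2\Big)=1-\frac{\kappa\rho}2.$$
Here $\kappa\ge1/h(\log 2)>0.72$. Also $(1-0.36\rho)(1-0.8\rho)\le1-\rho$ for $0\le\rho\le\frac12$. It follows that $\kappa z\le w/(1-\frac45\rho)$.

Let $\Phi=w\big(\frac1\rho-\frac45\big)$. By (13),
$$\frac{\mathrm d\log\Phi}{\mathrm d\log\lambda}=\frac1w\Big(1-q-\nu\Big(1+\frac w{1-\frac45\rho}\Big)\Big)\le0.$$
As $\lambda\to0$ we have $\rho=\lambda-(d+1)\lambda^2+O_G(\lambda^3)$, and so $\Phi\to d$. Hence $\Phi\le d$ on $(0,1]$, which is (12).

*Step 3: comparison with the conjectured bound.* Since $\rho w=qwe^{-w}\le q/e$, inequality (12) gives $w\le d\rho+0.3q$. Moreover,
$$(L+0.3q)\,e^{L+0.3q}=\lambda\,(h(L)+0.3)\,e^{0.3q}\le\lambda\,(2\log2+0.3)\,e^{0.15}<2\lambda,$$
so $L+0.3q\le W(2\lambda)$. Thus
$$\log(\lambda/\rho)-d\rho=w+L-d\rho\le W(2\lambda). \tag{14}$$

Let $\sigma$ be the right-hand side in Theorem 4. For $d\ne2$, let $x_1<x_2$ be the numbers $d$ and $2$ in increasing order, and put $w_j=W(\lambda x_j)$. Then $w_2-w_1=\sigma(x_2-x_1)$, and
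$$\frac\lambda\sigma=\frac{w_2e^{w_2}-w_1e^{w_1}}{w_2-w_1}=e^{w_2}+w_1\frac{e^{w_2}-e^{w_1}}{w_2-w_1}\ge e^{w_2}+w_1e^{w_1}=e^{w_2}+\lambda x_1.$$
So $e^{w_2}\le\frac\lambda\sigma(1-\sigma x_1)\le\frac\lambda\sigma e^{-\sigma x_1}$, which gives
$$\log(\lambda/\sigma)\ge w_2+\sigma x_1=w_1+\sigma x_2.$$
Whichever of $d$ and $2$ is larger, this says that
$$\log(\lambda/\sigma)-d\sigma\ge W(2\lambda). \tag{15}$$
By continuity, (15) also holds for $d=2$. The function $t\mapsto\log(\lambda/t)-dt$ is strictly decreasing, so (14) and (15) imply $\rho\ge\sigma$. ∎
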